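\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,a4}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\m}{\mathfrak m}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\div}{\operatorname{div}}

\begin{document}

\title[Unbounded advection terms on manifolds]{Inverse problems for advection
diffusion equations with unbounded advection on Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that on any smooth compact connected Riemannian manifold with boundary,
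of dimension $n\ge3$, a real advection term of class $L^p$ is determined by the
Dirichlet--to--Neumann map on an arbitrary nonempty open part of the boundary,
provided that $p\ge n$ and $p>2n-4$. In dimension three this includes the scale
invariant class $L^3$, below which the Dirichlet problem need not be well posed.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $(M,g)$ be a smooth compact connected Riemannian manifold with nonempty
boundary, $n=\dim M\ge3$. To a real vector field $X\in L^n(M,TM)$ we associate
the advection diffusion operator and its transpose,
\[
L_X=-\Delta+X,\qquad L_X^t=-\Delta-\div(X\,\cdot\,).
\]
The operator $L_X:H^1_0\to H^{-1}$ is an isomorphism. Indeed, it is a compact
perturbation of $-\Delta$. If $u$ is in its kernel and $0<t<\sup u$, testing with
$(u-t)_+$ gives $1\le C\|X\|_{L^n(\{u>t,\,\nabla u\ne0\})}$, which fails as
$t\to\sup u$. Hence $u\le0$, and likewise $u\ge0$.

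Given a nonempty open set $\Gamma\subset\p M$, define the local
Dirichlet--to--Neumann map by
\[
\langle\Lambda^\Gamma_Xf,h\rangle=\int_M\big(\langle\nabla u,\nabla v\rangle
+X(u)v\big)\,dV,\qquad f,h\in C_0^\infty(\Gamma),
\]
where $u,v\in H^1$ have traces $f,h$ and $L_Xu=0$. We ask whether
$\Lambda_X^\Gamma$ determines $X$.

For Euclidean domains this question was considered in \cite{CNS,Sa,KS}, and
Pohjola \cite{P} answered it for H\"older exponents above $2/3$ and full data.
Krupchyk and Uhlmann \cite{KU} proved uniqueness for $X\in H^1\cap L^\infty$ and
for $X\in H^{2/3}\cap C^{0,1/3}$, when $\Gamma=\p M$ and $M$ is admissible, that
is, conformally embedded in the product of a line and a simple manifold. A partial
data result in the class $W^{1,n}\cap L^\infty$ is due to Selim \cite{Se}.
For Euclidean domains and full data, unbounded first order terms appear in the
work of Haberman \cite{H} on magnetic potentials which are small in $W^{s,3}$,
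$s>0$, $n=3$, and in that of Chen, Jiang, Liu and Tao \cite{CJLT} on
conductivities with logarithmic gradient in $L^n$.

For smooth coefficients the geometric restrictions have recently been removed.
The anisotropic Calder\'on problem with local data was solved in \cite{O}.
C\^arstea, Feizmohammadi, Krupchyk and Uhlmann \cite{CFKU} simplified the method
and also recovered smooth complex magnetic potentials, as well as bounded electric
potentials when the other coefficients are fixed and smooth. Smooth advection
terms fall under their theorem by the reduction described in \cite{KU}.

Our result is the following.

\begin{thm}\label{thm_main}
Let $(M,g)$ be a smooth compact connected Riemannian manifold with boundary, of
dimension $n\ge3$, and let $\Gamma\subset\p M$ be open and nonempty. Let
$X^{(1)},X^{(2)}\in L^p(M,TM)$ be real vector fields, where
\[
p\ge3\quad\text{if } n=3,\qquad\qquad p>2n-4\quad\text{if } n\ge4.
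\]
If $\Lambda^\Gamma_{X^{(1)}}=\Lambda^\Gamma_{X^{(2)}}$, then $X^{(1)}=X^{(2)}$.
\end{thm}

\textbf{Remark 1.} Theorem \ref{thm_main} contains both uniqueness theorems of
\cite{KU}. It requires neither derivatives nor boundedness of $X$, neither
admissibility of $M$ nor data on the whole boundary.

\textbf{Remark 2.} For $n=3$ the theorem covers every $L^p$ in which the
Dirichlet problem is always uniquely solvable, and for $n=4$ it misses only the
endpoint. Indeed, on the unit ball the field $X=nx/|x|^2$ lies in $L^p$ for all
$p<n$, and $L_X(1-|x|^2)=0$.

\textbf{Remark 3.} One would like to have $p=n$ in all dimensions. We do not
prove this: the range $n\le p\le 2n-4$, $n\ge4$, is left open.

Let us outline the proof. We use the framework of \cite{O}: the Green functions
of the two operators are combined into a mixed kernel $K(x,y)$, which is continued
by convexity and transfers solutions of one equation to solutions of the other.
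As in \cite{CFKU}, we estimate $K$ by means of $\Delta_x-\Delta_y$ and the
distance function of a negatively curved conformal metric.

Two further ingredients handle rough $X$. First, both the conformal metric and the
Carleman weight are built from $X$. At frequency $k$, the field is too large to be
absorbed directly only on $O(k^{n-p/2})$ small balls. We add convexity on each of
them at a cost of order $1/k$, and the total is small compared with the main
weight, of size $k$, when $p>2n-4$. Modifying the weight in order to absorb a
gradient term is an idea of Wolff \cite{W} and of Koch and Tataru \cite{KT}, and
our selection of balls follows Rozenblum \cite{R}. Second, we need only a
polynomial bound for $K$ near the diagonal. It implies that the transfer operator
and its inverse have finite order, and a symbol computation at almost every point
shows that both orders vanish.

The paper is organized as follows. Section \ref{sec_Car} contains the weights and
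a Carleman estimate for $L_X$. The kernel is continued in Section \ref{sec_cont}
and estimated in Section \ref{sec_growth}. Theorem \ref{thm_main} is proved in
Section \ref{sec_proof}. Two local lemmas are proved in the appendices.

\smallskip
\textit{Conventions.} Decreasing $p$, we assume $p\le 2n-3$, and we set
\[
q=2n-p\in[3,4),\qquad \beta=1-q/4\in(0,1/4].
\]
Functions are real, and $\tr_\pi$ is the trace of a quadratic form on a two-plane
$\pi$. For a ball $B$, the norm of $H^{-1}(B)$ is dual to
$\|\nabla\cdot\|_{L^2}$ on $H^1_0(B)$. Since $\|X\|_{L^n}$ is small on small balls,
Caccioppoli's inequality holds there for $L_X$ and $L_X^t$. For the same reason,
$H^1$ solutions of $L_Xu=0$ satisfy the usual interior $W^{2,s}$ estimates for
$1<s<n$, and in particular are continuous. We apply $L^2$ based linear estimates
also to functions with values in a Hilbert space.

\section{Carleman estimates with adapted weights}\label{sec_Car}

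\subsection{Construction of the weights}

\begin{lem}\label{lem_weight}
Let $k\ge R\ge2$ and $\theta\le1$. Let $B_j\subset\R^n$ be finitely many balls
with centers in $B(0,4)$ and radii $w_j\in[R/(2k),2]$, and let $b_j\ge k^{-1/2}$
satisfy $\sum b_j^q\le\theta$. Put $\mu=k^{1-\beta}\theta$. There are
$\psi,m\in C_0^\infty(B(0,C))$, $m\ge0$, with $m\ge c(b_j/w_j)^2$ on $B_j$ and
\begin{gather*}
|\psi|\le C\mu,\qquad |\nabla\psi|\le Ck\theta^{1/2},\qquad
|\nabla\psi|^2\le C\mu(m+\mu),\\
|\nabla^2\psi|\le C(m+\mu),\qquad
|\nabla^3\psi|+|\nabla m|\le CkR^{-1}(m+\mu),\\
m\le Ck^2\min(R^{-1},\mu),\qquad
\tr_\pi\nabla^2\psi\ge cm-C\mu\quad\text{for all }\pi.
\end{gather*}
These bounds hold for any metric bounded in $C^2$, wherever it is sufficiently
close to the Euclidean one. The constants are independent of $k,R,\theta$ and of
the balls.
\end{lem}

\begin{proof}
Let $s=2-\beta$, so that $s<q<2s$. For a dyadic number $\lambda\le k$, let
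$J_\lambda=\{j:\lambda\le b_j/w_j<2\lambda\}$. Cover each $B_j$, $j\in J_\lambda$,
by at most $3^n$ dyadic cubes with side in $[w_j,2w_j)$. Consider the families of
dyadic cubes, with sides $r_i\le2$, such that each of these cubes lies in a member.
Choose one minimizing $\Sigma_\lambda=\sum r_i^s$. Then $r_i\ge R/(2k)$ and
$\Sigma_\lambda\le C\sum_{J_\lambda}w_j^s$. By minimality, the members inside a
dyadic cube of side $t\le2$ contribute at most $t^s$. Denoting their centers by
$z_i$, set
\[
D_i(x)=(r_i^2+|x-z_i|^2)^{1/2},\qquad c_i=\lambda^2r_i^s.
\]
We have $\sum_{D_i(x)\le t}r_i^s\le C\min(t^s,\Sigma_\lambda)$ for all $t>0$. Sum
over dyadic $t$ and use $b_j\ge\lambda/k$ to get
\[
\sum_ic_iD_i^{\beta-1}\le C\lambda^2\Sigma_\lambda^{1/s}
\le C\lambda\Big(\sum_{J_\lambda}b_j^s\Big)^{1/s}
\le Ck(\lambda/k)^{2-q/s}\theta^{1/s}.
\]
From now on $i$ runs over the cubes of all levels $\lambda$. Then
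\[
\sum c_iD_i^{\beta-1}\le Ck\theta^{1/2},\qquad
\sum c_i\le C\sum b_j^2w_j^{-\beta}\le Ck^{\beta+q/2-1}\theta=C\mu.
\]
Take a fixed cutoff $0\le\chi\le1$, equal to one within unit distance of all the
cubes, and put $\psi=\chi\sum c_iD_i^\beta$, $m=\chi\sum c_iD_i^{\beta-2}$. Terms
containing derivatives of $\chi$ are $O(\mu)$, and $c_iD_i^{\beta-2}\ge c\lambda^2$
on the $i$th cube. In the Euclidean metric,
$\tr_\pi\nabla^2D_i^\beta\ge\beta^2D_i^{\beta-2}$. For a nearby metric the error is
at most $\frac12\beta^2D_i^{\beta-2}+C$. The other bounds follow from
$D_i\ge R/(2k)$ and the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Two inequalities for conjugated Laplacians}

We work either on a Riemannian manifold, with $J=I$, or on a product of two, with
$J=I\oplus(-I)$. An index $i$ refers to a factor. The metrics are uniformly
positive and bounded in $C^2$ in charts of a fixed size. Given a smooth $\Phi$, put
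\[
\Box=\div J\nabla,\quad P=e^\Phi\Box e^{-\Phi},\quad
P_i=e^\Phi\Delta_ie^{-\Phi},\quad Y=J\nabla\Phi,
\]
and for a smooth function $f$ let
\[
\cQ_f(v)=\nabla^2f(J\nabla v,J\nabla v)+\nabla^2f(Y,Y)v^2
-\tfrac12\Box f\,\big(\langle J\nabla v,\nabla v\rangle-(Y\Phi)v^2\big).
\]
Since $P=\Box+Y\Phi-2Y-\Box\Phi$, integration by parts gives, for $v\in C_0^\infty$,
\[
-\int Pv\,Yv=2\|Yv\|^2+\int\cQ_\Phi(v)+\int(\Box\Phi)\,v\,Yv.
\]
Therefore
\begin{equation}\label{eq_energy}
\|Yv\|^2+\int\cQ_\Phi(v)\le\tfrac12\|Pv\|^2+\tfrac12\|v\,\Box\Phi\|^2.
\end{equation}

The symbol of a form $\cQ(v)=H(\nabla v,\nabla v)+k^2H_0v^2$ is
$H(\xi,\xi)+k^2H_0$. Call $\xi$ characteristic if $\xi_i\perp\nabla_i\Phi$ and
$|\xi_i|=|\nabla_i\Phi|$ for every $i$. If $f$ is a sum of functions $f_i$ on the
factors, the symbol of $\cQ_f$ at such a $\xi$ is
\begin{equation}\label{eq_symbol}
\sum_i|\nabla_i\Phi|^2\tr_{\pi_i}\nabla^2f_i,\qquad
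\pi_i=\operatorname{span}(\xi_i,\nabla_i\Phi).
\end{equation}
We use the following version of G\aa rding's inequality.

\begin{lem}\label{lem_Garding}
Let $\m>0$ be a function. Suppose that $k/C_0\le|\nabla_i\Phi|\le C_0k$,
$|\nabla^2\Phi|\le C_0k^2/R$,
\[
|H|+|H_0|\le C_0\m,\qquad |\nabla H|+|\nabla H_0|+|\nabla\m|\le C_0k\m/R,
\]
and that the symbol of $\cQ$ is at least $k^2\m/C_0$ at characteristic $\xi$.
If $k\ge R\ge R_0(C_0)$, then for $v\in C_0^\infty$,
\[
c\int\m(|\nabla v|^2+k^2v^2)\le\int\cQ(v)+C\sum_i\int k^{-2}\m|P_iv|^2,
\]
with $c,C$ independent of $k$ and $R$.
\end{lem}

\begin{proof}
Let $p_i=|\nabla_i\Phi|^2-|\xi_i|^2-2\sqrt{-1}\,\langle\nabla_i\Phi,\xi_i\rangle$.
By homogeneity and compactness,
\[
H(\xi,\xi)+k^2H_0+Ck^{-2}\m\sum|p_i|^2\ge ck^{-2}\m(k^2+|\xi|^2)^2
\]
for all $\xi$. Take a partition $\sum\chi_a^2=1$ at the scale $R^{1/2}/k$. Freeze the
coefficients on each piece and apply Plancherel's theorem to $\chi_av$. After
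summation the lower bound is
$c\int k^{-2}\m(|\nabla^2v|^2+k^2|\nabla v|^2+k^4v^2)$. The errors due to freezing,
to the derivatives of $\chi_a$, and to $\Delta_i\Phi$ are at most $CR^{-1/2}$ times
this integral.
\end{proof}

\subsection{The advection diffusion operator}\label{sec_cover}

Work in coordinates. Let $A\ge1$, and let $V\in L^p$ have small norm, with
$V\ge A|X|$ on the region considered. For a ball $B$ of radius $w$ put
$b(B)=w^{1-n/p}\|V\|_{L^p(B)}$. This quantity increases with $B$, we have
$\|V\|_{L^n(B)}\le Cb(B)$, and
\begin{equation}\label{eq_count}
b(B)\ge k^{-1/2}\quad\Longrightarrow\quad b(B)^q\le(kw)^{p-n}\int_BV^p\,dx.
\end{equation}
Let $\ell$ be a small positive function with Lipschitz constant at most $10^{-3}$.
Cover the region by balls $Q$ of radii $\ell_Q=\ell(x_Q)$, centered at $x_Q$, such
that the balls $\frac15Q$ are disjoint. The balls $10Q$ then have bounded overlap.
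Call $Q$ \emph{heavy} if $b(6Q)\ge k^{-1/2}$ and \emph{light} otherwise, and set
\[
\cV^2=\sum_Q\ell_Q^{-2}\|V\|_{L^n(4Q)}^2\,1_{4Q}.
\]
The next lemma is proved in Appendix \ref{app_approx}.

\begin{lem}\label{lem_smooth}
There is a linear operator $\cS:L^2\to C^\infty$ such that, for $L=L_X$ and for
$L=L_X^t$, with $L^2$ norms,
\begin{gather*}
\|\cS u\|_Q+\ell_Q\|\nabla\cS u\|_Q\le C\|u\|_{8Q},\\
\ell_Q^{-1}\|u-\cS u\|_Q+\|\nabla(u-\cS u)\|_Q+\ell_Q\|\Delta\cS u\|_Q
\le C\|Lu\|_{H^{-1}(8Q)}+\frac CA\|\cV u\|_{8Q}.
\end{gather*}
\end{lem}

We say that $\phi$ is a \emph{Carleman weight} at $x_0$ if $d\phi(x_0)\ne0$ and
$\tr_\pi\nabla^2\phi(x_0)>0$ for all $\pi$ containing $\nabla\phi(x_0)$. This is
H\"ormander's condition, and it is invariant under conformal changes of the metric.

\begin{prop}\label{prop_Car}
Let $X\in L^p$ and let $\phi$ be a Carleman weight at $x_0$. If $B$ is a small
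coordinate ball about $x_0$ and $L\in\{L_X,L_X^t\}$, then for large $k$,
\[
\|e^{k\phi}u\|_{H^1}\le e^{Ck^{1-\beta}}\|e^{k\phi}Lu\|_{H^{-1}(\R^n)},
\qquad u\in H^1_0(B).
\]
\end{prop}

\begin{proof}
Use normal coordinates at $x_0$. Take $V=A|X|1_{2B}$ and $\ell=R/k$. We choose
$R$ large, then $A$ large, and then $B$ small. By \eqref{eq_count}, Lemma
\ref{lem_weight} applies to the balls $6Q$, $Q$ heavy, with the numbers $b(6Q)$ and
$\theta=C_R\|V\|_{L^p}^p\ll1$. Put $\Phi=k\phi+\psi$ and $\m=k+m$. Then
$\cV^2\le C\m$. The direction of $\nabla\Phi$ is close to that of $\nabla\phi$, so
by \eqref{eq_symbol} Lemma \ref{lem_Garding} applies to $\cQ_\Phi$. As
$|\Delta\Phi|^2\le Ck^2\m/R$, inequality \eqref{eq_energy} yields
\[
k\|\m^{1/2}e^\Phi\cS u\|\le C\|e^\Phi\Delta\cS u\|.
\]
The oscillation of $\Phi$ on $8Q$ is at most $CR$. Summing Lemma \ref{lem_smooth}
over $Q$ and using $\m\le k^2$, we get
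\[
\|\m^{1/2}e^\Phi u\|\le C_RA^{-1}\|\m^{1/2}e^\Phi u\|
+C_Re^{Ck^{1-\beta}}\|e^{k\phi}Lu\|_{H^{-1}}.
\]
The first term on the right is absorbed, and Caccioppoli's inequality gives the
bound for the gradient.
\end{proof}

By the usual cutoff argument, solutions of $L_Xu=0$ and of $L_X^tu=0$ have the
unique continuation property from open sets.

\section{Continuation of the mixed Green kernel}\label{sec_cont}

The construction in this section is that of \cite{O,CFKU}. We give proofs which
allow $X^{(j)}\in L^p$.

\subsection{Reduction to a local problem}

Push a compact part of $\Gamma$ outwards to obtain a smooth compact manifold
$N\supset M$, with interior $N^0$, such that $U_0=N^0\setminus M$ is nonempty and
connected. Extend $g$ smoothly and $X^{(j)}$ by zero. Let $G_j$ be the Dirichlet
inverse of $L_j=L_{X^{(j)}}$ on $N$. For $f\in C_0^\infty(U_0)$, the trace of $G_1f$ on
$\p M$ has compact support in $\Gamma$. Replace $G_1f$ inside $M$ by the solution of
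$L_2u=0$ with this trace. Since
$\Lambda^\Gamma_{X^{(1)}}=\Lambda^\Gamma_{X^{(2)}}$, the result is $G_2f$. Thus
$G_1f=G_2f$ in $U_0$.

Let $U$ be the component containing $U_0$ of the largest open subset of $N^0$ on
which $X^{(1)}=X^{(2)}$ a.e. Unique continuation in each variable shows that the
kernels $G_j(x,y)$ agree on $U\times U$. Suppose that $F=N^0\setminus U$ is nonempty.
Then some coordinate ball in $U$ has a boundary point $x_0\in F$. Theorem
\ref{thm_main} follows by contradiction once we show that
\begin{equation}\label{eq_goal}
X^{(1)}=X^{(2)}\quad\text{a.e. near }x_0.
\end{equation}

We first normalize the geometry. Choose $\phi_0$ with $\phi_0(x_0)=0$,
$d\phi_0(x_0)\ne0$, and $\phi_0\le0$ on $F$ near $x_0$. For large $a$, the Hessian of
$\phi_1=\phi_0+a\phi_0^2-|x-x_0|^2$ at $x_0$ is positive definite in the metric
$e^{2a\phi_0}g$. Now $e^{-2a\phi_0}L_j$ is an advection diffusion operator for this
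metric, with the field $e^{-2a\phi_0}(X^{(j)}+(n-2)a\nabla\phi_0)$, and the Green
kernels still agree on $U\times U$. We may therefore rename this metric $g$.

Take normal coordinates with $x_0=0$, and let $\phi$ be the second order Taylor
polynomial of $\phi_1$. Cutting off $g_{ij}-\delta_{ij}$ close to $0$ gives a
metric on $\R^n$ with small Christoffel symbols, equal to $g$ on a ball $B_0$ about
$0$. For this metric and small $B_0$,
\begin{equation}\label{eq_phi}
\nabla^2\phi\ge c\ \text{ on }\R^n,\qquad d\phi\ne0\ \text{ on }\overline{B_0},
\qquad \phi<0=\phi(0)\ \text{ on }F\cap\overline{B_0}\setminus\{0\}.
\end{equation}
We shall use the formula for the sectional curvature of $e^{2\gamma}g$,
\begin{equation}\label{eq_sec}
e^{-2\gamma}\big(\sec_g(\pi)-\tr_\pi\nabla^2\gamma-|(\nabla\gamma)^{\perp\pi}|^2\big).
\end{equation}

Write $A_1=L_1$, acting in $x$, and $A_2=L_2^t$, acting in $y$. A \emph{joint
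solution} is a function which is locally in the Hilbert tensor product
$H^1\otimes H^1$ and is annihilated by $A_1$ and $A_2$. Applying unique continuation
in one variable at a time, we see that it holds for joint solutions. For $x\ne y$ set
\begin{equation}\label{eq_K}
K(x,y)=G_1(x,y)\ \text{ if }y\in U,\qquad K(x,y)=G_2(x,y)\ \text{ if }x\in U.
\end{equation}
Interior estimates for $G_jf$ and duality give, locally uniformly in $x$,
\begin{equation}\label{eq_Green}
\|G_j(x,\cdot)\|_{L^2(N\setminus B(x,r))}\le Cr^{-n/2}.
\end{equation}
With Caccioppoli's inequality, this shows that $K$ is a joint solution.

\subsection{Continuation across hypersurfaces}

We say that a smooth function $\Theta(x,y)$ is \emph{convex at} $z_0=(x_1,x_2)$ if
there are Carleman weights $\phi_j$ at $x_j$, vanishing at $x_j$, such that near $z_0$
\[
\Theta(z)-\Theta(z_0)\ge\phi_1(x)+\phi_2(y)+c|z-z_0|^2,\qquad z=(x,y).
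\]

\begin{lem}\label{lem_local}
If $\Theta$ is convex at $z_0$, a joint solution defined near $z_0$ on
$\{\Theta>\Theta(z_0)\}$ extends to a neighborhood of $z_0$.
\end{lem}

\begin{proof}
Denote the solution by $K$. Let $\Theta(z_0)=0$ and $\Phi=\phi_1(x)+\phi_2(y)$.
By Proposition \ref{prop_Car}, for small balls $B_j\ni x_j$ the operators
$A_j:H^1_0(B_j)\to H^{-1}(\R^n)$ have left inverses $E_j=E_j(k)$ of norm $e^{o(k)}$
in the spaces weighted by $e^{k\phi_j}$. Operators in different variables commute.

Let $\chi_0\in C_0^\infty(B_1\times B_2)$ equal one near $z_0$. Let $\chi$ be smooth,
with $\chi=0$ for $\Theta\le\epsilon$ and $\chi=1$ for $\Theta\ge2\epsilon$. Put
$f_j=\chi_0A_j(\chi K)$ and $f=A_1f_2-A_2f_1$. The $f_j$ are supported in
$\{\Theta\le2\epsilon\}$, and $f$ vanishes in the interior of $\{\chi_0=1\}$. Hence $f$
is supported in $\{\Phi\le-3\delta\}$, with $\delta>0$ independent of small $\epsilon$.

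For $H_k=E_1f_1$ we have $A_2H_k=f_2-E_1f$. Applying $A_1E_2$ to this identity gives
\[
A_1H_k=f_1+(1-A_1E_1)E_2f.
\]
So $A_jH_k-f_j=O(e^{-2\delta k})$ in the norms weighted by $e^{k\Phi}$, and
$H_{k+1}-H_k=E_1A_1(H_{k+1}-H_k)=O(e^{-\delta k})$ in these norms. It follows that
$H_k$ converges locally in $\{\Phi>-\delta\}$ to a solution of $A_jH=f_j$. The weighted
norm of $H_k$ is at most $e^{2\epsilon k+o(k)}$, so $H=0$ where $\Phi>2\epsilon$.
Thus $\chi K-H$ is a joint solution on a ball about $z_0$ which does not depend on
$\epsilon$, and it equals $K$ where $\Phi>2\epsilon$. Take $\epsilon$ small and use
unique continuation.
\end{proof}

\begin{lem}\label{lem_sweep}
Let $\Theta$ be convex at each point of an open set $\mathcal O$, with
$\Theta>t_0$ there. Let $S=F_1\times F_2$ with $F_j$ closed, and assume that
$S\cap\{z\in\mathcal O:\Theta\ge t\}$ is compact for all $t>t_0$. Then every joint
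solution on $\mathcal O\setminus S$ extends to $\mathcal O$.
\end{lem}

\begin{proof}
An extension to $\{\Theta>t\}$ exists for large $t$. It is unique, as one sees by
unique continuation at a maximum of $\Theta$ on the support of a difference. It
suffices to show that the level $t>t_0$ can always be lowered.

At $z=(x,y)\in S\cap\{\Theta=t\}$, Lemma \ref{lem_local} extends the solution from
$\{\Theta>t\}$ to a product of balls $B_1\times B_2$. This extension agrees with the
given solution provided that each component of $(B_1\times B_2)\setminus S$ meets
$\{\Theta>t\}$. Recall that both partial gradients of $\Theta$ are nonzero. If
$x\in\p F_1$ and $y\in\p F_2$, the set $(B_1\times B_2)\setminus S$ is connected, and
it meets $\{\Theta>t\}$: first move $y$ to increase $\Theta$, then move $x$ out of
$F_1$. If $y$ is interior to $F_2$, take $B_2\subset F_2$ and $y'\in B_2$ with
$\Theta(x,y')>t$, and shrink $B_1$ until $\Theta(\cdot,y')>t$ on it. The remaining
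case is symmetric.

Restrict each local extension to a ball about $z$ whose triple lies in
$B_1\times B_2$. By unique continuation, these restrictions agree on overlaps.
Compactness now lowers $t$.
\end{proof}

\begin{prop}\label{prop_cont}
For some ball $B$ about $0$, the kernel \eqref{eq_K} extends to a joint solution on
$\{(x,y)\in B\times B:x\ne y\}$.
\end{prop}

\begin{proof}
Call $y\in N^0\setminus\{0\}$ good if there is a joint solution on a product of balls
about $(0,y)$ which equals $G_2$ for $x\in U$. By unique continuation in $x$, these
solutions agree with each other and with \eqref{eq_K}. The good set is open and
contains $U$. Suppose that it has a boundary point $y_0\ne0$ in $N^0$. Choose a good
point $y_*$ and a small $s'>d_g(y_0,y_*)$, and then $s<s'$ such that
$\overline{B(y_*,s)}$ is good. For a small ball $B_1$ about $0$, apply Lemma
\ref{lem_sweep} in $B_1\times(B(y_*,2s')\setminus\{y_*\})$ with
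\[
\Theta=a\phi(x)+d_g(y,y_*)^{-1},\quad t_0=1/s',\quad
S=F\times(N^0\setminus B(y_*,s)).
\]
Both terms of $\Theta$ are Carleman weights, and by \eqref{eq_phi} the compactness
condition holds for large $a$. So $y_0$ is good, a contradiction. Hence every
$y\ne0$ is good. The same argument applies with the variables exchanged.

Fix a ball $B'\Subset B_0$ about $0$. We have extended $K$ to
$B''\times(B_0\setminus\overline{B'})$ and $(B_0\setminus\overline{B'})\times B''$, for
some ball $B''\Subset B'$ about $0$. Choose $\eta>0$ with $\phi\le-2\eta$ on
$F\cap B_0\setminus B''$. For large $T$, the metric $e^{2T\phi}g$ on $\R^n$ is complete
and negatively curved, by \eqref{eq_phi} and \eqref{eq_sec}. Let $d_T$ be its
distance. Off the diagonal, the second variation formula gives
$\nabla^2d_T(\xi,\xi)\ge c(|\xi_1^\perp|^2+|\xi_2^\perp|^2)$, where $\perp$ refers to
the connecting geodesic and $c>0$ depends on the point. Taking $\phi_j$ with Hessians
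$c(|\xi_j^\perp|^2-|\xi_j|^2/4)$ shows that $d_T$ is convex in our sense.

If $x,y\in F\cap B_0\setminus B''$, the segment joining them lies in
$\{\phi\le-2\eta\}$, so $d_T(x,y)\le t_0:=Ce^{-2\eta T}$. Thus on
$\mathcal O=(B_0\times B_0)\cap\{d_T>t_0\}$ the kernel is already defined outside
$(F\cap\overline{B'})^2$, and Lemma \ref{lem_sweep} extends it to $\mathcal O$. If
$\phi>-\eta$ on $2B\subset B_0$, then $\mathcal O$ contains the connected set
$(B\times B)\cap\{|x-y|>C'e^{-\eta T}\}$. On these sets the extensions are consistent by
unique continuation. Let $T\to\infty$.
\end{proof}

\section{Growth of the kernel near the diagonal}\label{sec_growth}

The goal of this section is the following bound.

\begin{prop}\label{prop_growth}
There are a ball $B_*$ about $0$ and $C>0$ such that
\[
\iint_{x,y\in B_*,\ |x-y|\ge r}K^2\,dx\,dy\le Cr^{-C},\qquad 0<r<1.
\]
\end{prop}

We choose, in this order, $R$ large, $A$ large, $\varepsilon$ small, and a small ball
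$\mathbb B=B(0,4r_0)$, compactly contained in the ball of Proposition
\ref{prop_cont}, such that
\[
V=A(|X^{(1)}|+|X^{(2)}|)1_{\mathbb B}\quad\text{satisfies}\quad\int V^p\,dx\le\varepsilon.
\]
The parameters $T$ and $k$ are then taken large, independently of each other. In
Sections \ref{sec_metric}--\ref{sec_two}, the constants $c,C$ depend only on
$n,p,g,\phi$, and $C_R$ may depend also on $R$. No constant depends on $T$, $k$ or the
parameter $\sigma$ below.

\subsection{A conformal metric adapted to the advection terms}\label{sec_metric}

For $k=2,4,8,\dots$ and $z\in\overline{\mathbb B}$, take the largest $w\le1/k$ with
$b(B(z,w))\le k^{-1/2}$. By Besicovitch's theorem, a finite subfamily $\mathcal B_k$ of
these balls covers $\overline{\mathbb B}$ with bounded overlap. Let $\mathcal B_k'$
consist of its members with $w<1/k$. They satisfy $b=k^{-1/2}$, so
$\#\mathcal B_k'\le C\varepsilon k^{q/2}$ by \eqref{eq_count}. Since $q<4$, the measure
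\[
\nu=V^p\,dz\otimes\delta_{w=0}+\sum_kk^{-2}\sum_{B(z,w)\in\mathcal B_k'}\delta_{(z,w)}
\]
on pairs $(z,w)$ has mass $\|\nu\|\le C\varepsilon$. For $\rho>0$ put
\begin{gather*}
t=R\rho,\qquad D=(w^2+t^2+d_g(x,z)^2)^{1/2},\qquad I_a=\int D^{-a}\,d\nu,\\
W(x,\rho)=\int\big(\log D+(t/D)^{1/2}\big)\,d\nu .
\end{gather*}
Let a prime denote $\rho\p_\rho$. Then $0\le W'\le C\varepsilon$. Hence, for
$\sigma\ge-1$, the equation
\begin{equation}\label{eq_rho}
\log\rho+W(x,\rho)=\log\rho_0(x),\qquad\rho_0=T^{-10}e^{-T(\phi-\sigma)},
\end{equation}
defines a smooth function $\rho=\rho_\sigma$ on $\Omega=\{|x|<3r_0,\ \phi>\sigma\}$.
As $W\ge\|\nu\|\log\rho$, and $W\le1$ for small $\rho$, we have
\begin{equation}\label{eq_rho_bounds}
\rho_0/e\le\rho\le\rho_0^{1/2}\le T^{-5},\qquad
\rho_{\sigma+1/(3T)}\le e^{1/3}\rho_\sigma .
\end{equation}
In particular $t\le T^{-4}$. Define $\hat g=\rho^{-2}g$ and, with $t=R\rho(x)$,
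\[
\omega=T^2+I_2,\qquad
\kappa=\rho^2\Big(T+t^{1/2}I_{5/2}+\int\frac{w^2+t^2}{D^4}\,d\nu\Big).
\]

\begin{lem}\label{lem_metric}
We have $\rho^j|\p^j\log\rho|\le C/R$ for $j=1,2,3$. In the metric $\hat g$,
\begin{gather*}
\sec\le-c\kappa,\qquad\operatorname{Scal}\le-c\rho^2\omega,\qquad
|\mathrm{Rm}|+\kappa\le C\rho^2\omega\le C,\\
|\nabla\mathrm{Rm}|+(\rho^2\omega)^2\le C\kappa/R,\qquad
|\nabla\log\kappa|+|\nabla\log\omega|\le C.
\end{gather*}
\end{lem}

\begin{proof}
Derivatives in this proof are taken in $g$. Let $\gamma=-\log\rho$. A derivative of the
integrand of $W$ of order $j$ in $x$ and $i$ in $\log\rho$, with $i+j\ge1$, is
$O(D^{-j})$. If $i\ge1$, it is $O(t^{1/2}D^{-j-1/2})$. Also $I_aI_b\le\|\nu\|I_{a+b}$
and $T^aI_b\le T^{a+b}+I_{a+b}$. Differentiating \eqref{eq_rho}, we obtain
$|\nabla^j\gamma|\le C(T^j+I_j)$ for $j=1,2,3$, and
\begin{align*}
(1+W')\nabla\gamma&=T\nabla\phi+\nabla W,\\
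(1+W')\nabla^2\gamma&=T\nabla^2\phi+\nabla^2W-2\nabla W'\odot\nabla\gamma
+W''\,\nabla\gamma\otimes\nabla\gamma,
\end{align*}
where $W$ is differentiated in $x$ at fixed $\rho$. For any fixed $\eta>0$ and small
$\varepsilon$, the last two terms are bounded by
\[
Ct^{1/2}\big(I_{3/2}(T+I_1)+I_{1/2}(T^2+I_2)\big)
\le\eta t^{1/2}I_{5/2}+C_\eta T^{1/2}.
\]
The integrand of $W$ is a function of $\log D$ whose first derivative lies in
$[1/2,1]$ and whose second derivative is $\frac14(t/D)^{1/2}$. Let
$\zeta=\nabla d_g^2/2$, and recall that $\nabla^2d_g^2/2=g+O(d_g^2)$. The trace on $\pi$
of the Hessian of the integrand is therefore at least
\[
\frac{D^2-|\zeta_\pi|^2}{D^4}+\frac{t^{1/2}|\zeta_\pi|^2}{4D^{9/2}}-C
\ge\frac34\,\frac{w^2+t^2}{D^4}+\frac{t^{1/2}}{4D^{5/2}}-C,
\]
and its Laplacian is at least $\frac12D^{-2}-C$. We conclude that
$\tr_\pi\nabla^2\gamma\ge c\kappa/\rho^2$ and $\Delta\gamma\ge c(T+I_2)$. Moreover
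$|\nabla\gamma|^2\ge cT^2-C\varepsilon I_2$. Now \eqref{eq_sec} gives the bounds for
$\sec$, $\operatorname{Scal}$ and $\mathrm{Rm}$.

The covariant derivative of the curvature of $\hat g$ has $\hat g$-norm at most
$C\rho^3(T^3+I_3)$. The remaining bounds follow from $D\ge t$, which gives
$\rho I_3+\rho^2I_4\le2R^{-1}t^{1/2}I_{5/2}$ and $\rho|\nabla\log D|\le C$.
\end{proof}

For the rest of this section, $\nabla$, $\Delta$, the distance $d$, and unmarked norms
and integrals refer to $\hat g$ or $\hat g\oplus\hat g$. The symbols $\p$, $dx$, $|x-y|$
and all balls are Euclidean. Put
\[
\Omega_1=\{|x|<2r_0,\ \phi>\sigma+1/T\},\qquad
\Sigma=\{(x,y):x\in\Omega_1,\ 1/2<d(x,y)<4\},
\]
and let $\Omega_2\subset\Omega$ be the union of the balls $B(x,10\rho(x))$,
$x\in\Omega_1$. After dilation of $B(x,C\rho(x))$ by $1/\rho(x)$, the metric $\hat g$ is
close to the Euclidean one in $C^3$. Thus on $\Sigma$ the function $d$ is smooth,
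$|x-y|/(\rho(x)d)\in[0.99,1.01]$, and each of $\rho,\kappa,\omega$ has comparable
values along the geodesic from $x$ to $y$.

\subsection{The weight at frequency $k$}

Let $k$ be dyadic. We use the cover of Section \ref{sec_cover} for $\Omega_2$, with
$\ell=R\rho/k$.

\begin{lem}\label{lem_psi}
There are smooth functions $\psi$ and $\m\ge k\kappa$ on $\Omega_2$ such that
\begin{gather*}
|\psi|\le Ck^{1-\beta},\quad|\nabla\psi|\le k/10,\quad
|\nabla\psi|^2\le Ck^{1-\beta}\m,\quad\m\le C\min(k^2/R,k^3\kappa),\\
|\nabla^2\psi|\le C\m,\qquad|\nabla^3\psi|+|\nabla\m|\le Ck\m/R,\\
\tr_\pi\nabla^2\psi\ge c(\m-k\kappa)-C_Rk^{1-\beta}\kappa,
\end{gather*}
and, for $f\in H^1_0(\Omega_2)$,
\begin{equation}\label{eq_trace}
\int\cV^2f^2\,dx\le C_R\int\big(k^{-1}|\p f|^2+\rho^{-2}\m f^2\big)\,dx.
\end{equation}
\end{lem}

\begin{proof}
Norms of $f$ and $V$ in this proof are Euclidean, and $2^*=2n/(n-2)$. Let $Q$ be
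light. A ball $B\in\mathcal B_k$ meeting $4Q$ has radius $w_B\ge\ell_Q$, since otherwise
$B\in\mathcal B_k'$ and $B\subset6Q$, making $Q$ heavy. Hence $|B\cap6Q|\ge c\ell_Q^n$,
and there are at most $C$ such balls. For each of them Poincar\'e's inequality gives
\[
\ell_Q^{-2}\|f\|^2_{L^2(4Q)}\le C\|\p f\|^2_{L^2(6Q)}+C\|f\|^2_{L^{2^*}(B\cap6Q)}.
\]
We have $\|V\|_{L^n(4Q)}^2\le\sum_B\|V\|^2_{L^n(B\cap4Q)}$. For fixed $B$, the
inequalities of H\"older and Sobolev give
\[
\sum_Q\|V\|^2_{L^n(B\cap4Q)}\|f\|^2_{L^{2^*}(B\cap6Q)}
\le\frac Ck\big(\|\p f\|^2_{L^2(B)}+w_B^{-2}\|f\|^2_{L^2(B)}\big).
\]
Let $\mathcal F$ consist of the balls $6Q$ with $Q$ heavy, and of the balls of
$\mathcal B_k'$ which meet $4Q$ for some light $Q$. This family has bounded overlap, and
we have shown that
\begin{equation}\label{eq_trace0}
\int\cV^2f^2\,dx\le C\int\Big(\frac{|\p f|^2}k+kf^2
+\sum_{B\in\mathcal F}\frac{b(B)^2}{w_B^2}1_Bf^2\Big)dx .
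\end{equation}
At a point $x\in\Omega_2$, the balls containing $x$ with $w_B\ge\rho(x)$ belong to
$\mathcal B_k'$. By the definitions of $\nu$ and $\kappa$, their contribution to the sum
is at most $C_Rk\kappa/\rho^2$. Also $k\le k\kappa/\rho^2$.

To treat the other balls, cover $\Omega_2$ by balls $O=B(x_O,\rho(x_O))$ with
$\frac15O$ disjoint. If $B\in\mathcal F$ contains a point $x\in\Omega_2$ with
$w_B<\rho(x)$, assign $B$ to one ball $O$ containing such a point. By
\eqref{eq_count}, the sum $\theta_O$ of $b(B)^q$ over the balls assigned to $O$ is at
most $C\int_{CO}V^p\,dx$. So $\theta_O\le C\varepsilon$, and $\theta_O\le C_R\kappa$ on
$CO$. Rescale $O$ to the unit ball and apply Lemma \ref{lem_weight} to obtain
$\psi_O,m_O$. Their supports have bounded overlap, and on them
$k^{1-\beta}\theta_O\le C_Rk^{1-\beta}\kappa\le k\kappa$. The functions
$\psi=\sum\psi_O$ and $\m=k\kappa+\sum m_O$ have the stated bounds, and
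\eqref{eq_trace} follows from \eqref{eq_trace0}.
\end{proof}

\subsection{A Carleman estimate in two variables}\label{sec_two}

On $\Sigma$ we write $\rho,\kappa,\omega$ for the values at $x$, and we put
\begin{gather*}
\Psi=\psi(x)+\psi(y),\qquad\m=\m(x)+\m(y),\qquad\cW=\rho\,(\cV(x)+\cV(y))\le k,\\
\Box=\Delta_x-\Delta_y,\qquad Z=J\nabla d,\qquad
\cD v=\nabla_xv+\mathsf P\nabla_yv,
\end{gather*}
where $\mathsf P$ is parallel transport from $y$ to $x$. Then $\cD d=0$, $Zd=0$, and
$Zv$ is the component of $\cD v$ along $\nabla_xd$. We also need a weight which is
independent of $\sigma$ and $k$,
\[
\omega_*(x,y)=T^2+\int\frac{d\nu}{w^2+|x-y|^2+|x-z|^2}
+\frac{\|V\|^2_{L^n(B(x,2|x-y|))}}{|x-y|^2}.
\]
On $\Sigma$ it satisfies
\begin{equation}\label{eq_omega}
\omega\le C\omega_*,\qquad\cW^2\le Ck^2\rho^2\omega_*,\qquad\rho^2\omega_*\le C,
\qquad\omega_*\le C_R(\omega+V_*^2).
\end{equation}
Here $V_*(x)=\rho^{-1}\|V\|_{L^n(B(x,10\rho))}$, and $\int_{\Omega_1}V_*^n\,dx\le C$ by
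Fubini's theorem.

\begin{prop}\label{prop_two}
Let $k^{-\beta/2}\le\delta\le1$ and $\Phi=h(d)+\Psi$, where $k\le h'\le100k$ and
$|h''|\le Ck/\delta$. For $v\in C_0^\infty(\Sigma)$, the quantity
\[
\cN=k\|\cD v\|^2+\int\m(|\nabla v|^2+k^2v^2)
\]
satisfies
\begin{gather}
\cN\le C\|Pv\|^2+C\sum_{i}\int k^{-2}\m|P_iv|^2,\label{eq_two}\\
k^2\|\cW v\|^2+\int\rho^2\omega_*v^2\le C_R\,\cN.\label{eq_absorb}
\end{gather}
\end{prop}

\begin{proof}
Let $\mathcal J$ be the normal Jacobi field along the geodesic from $x$ to $y$ with end
values $\nabla_x^\perp v$ and $-\nabla_y^\perp v$. By the second variation formula and
Lemma \ref{lem_metric}, we have $\nabla^2d\ge0$ and
\[
\nabla^2d(J\nabla v,J\nabla v)\ge\int_0^d\big(|\dot{\mathcal J}|^2+c\kappa|\mathcal J|^2\big)
\ge c\big(|\cD v|^2-(Zv)^2\big)+c\kappa|\nabla^\perp v|^2 .
\]
In a parallel frame, $\Delta_yd$ and $\Delta_xd$ are obtained in the same way from the
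Jacobi equations with curvature matrices $\mathrm{Rm}(s)$ and $\mathrm{Rm}(d-s)$.
Hence $|\Box d|\le C\sup|\nabla\mathrm{Rm}|\le C\kappa/R$, the supremum being taken
along the geodesic. Since $\Box h(d)=h'\Box d$ and $Yd=Z\Psi$, we find
\begin{align*}
\cQ_\Phi(v)\ge{}&\cQ_\Psi(v)+ck\kappa|\nabla^\perp v|^2+ck|\cD v|^2\\
&-\frac{Ck}\delta\big((Zv)^2+(Z\Psi)^2v^2\big)-\frac{Ck\kappa}R(|\nabla v|^2+k^2v^2).
\end{align*}
Now $h'Zv=Yv-\langle J\nabla\Psi,\nabla v\rangle$ and
$|\nabla\Psi|^2\le Ck^{1-\beta}\m$. Thus
\[
\frac k\delta\big((Zv)^2+(Z\Psi)^2v^2\big)
\le\frac C{k\delta}(Yv)^2+Ck^{-\beta/2}\m(|\nabla v|^2+k^2v^2).
\]
Since $|\nabla\psi|\le k/10$, a characteristic $\xi$ satisfies $|\xi^\perp|\ge ck$. By
\eqref{eq_symbol} and Lemma \ref{lem_psi}, Lemma \ref{lem_Garding} applies for large $k$
to $\cQ_\Psi(v)+ck\kappa|\nabla^\perp v|^2$, with $C_0$ independent of $R$. Finally
$|\Box\Phi|^2\le C\m^2\le Ck^2\m/R$. Inserting these bounds in \eqref{eq_energy} gives
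\eqref{eq_two}.

To prove \eqref{eq_absorb}, let $\bar v(x)=\|v(x,\cdot)\|$. If $\xi$ is a unit vector at
$x$, its parallel transport along the geodesics from $x$ is a field $\tilde\xi$ with
$|\div\tilde\xi|\le C\rho^2\omega\le C\kappa^{1/2}$. Integration by parts in $y$ gives
\[
\xi(\bar v^2)=\int\big(2v\langle\cD v,\xi\rangle+v^2\div\tilde\xi\big)\,dV_{\hat g}(y).
\]
Hence $\|\nabla\bar v\|^2\le2\|\cD v\|^2+C\int\kappa v^2\le C\cN/k$. Put
$f=\rho^{1-n/2}\bar v$. The quadratic form of the conformal Laplacian is conformally
invariant, and $\operatorname{Scal}\le-c\rho^2\omega$ with $\omega\ge T^2$. Therefore
\[
\int(|\p f|^2+\omega f^2)\,dx\le C\|\nabla\bar v\|^2\le C\cN/k.
\]
Now use \eqref{eq_trace}, and \eqref{eq_omega} with Sobolev's inequality. The term with
$\cV(y)$ is treated in the same way, with the variables exchanged.
\end{proof}

\subsection{A three shell inequality}

From now on constants may depend on all the fixed choices. On
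$\{0<|x-y|\le r_0\}$ consider the measure
\[
d\cE=\big(|(\p_x+\p_y)K|^2+\omega_*K^2\big)|x-y|^{-2}\,dx\,dy,
\]
which does not depend on $\sigma$. Let
$\Omega_1'=\Omega_1\setminus\{|x|<r_0/2,\ \phi>\sigma+4/T\}$. Let $\mathcal L>0$ be an
upper bound for $\cE\{x\in\Omega_1',\ |x-y|\ge\rho(x)/2\}$, and put
\[
I(\tau)=\mathcal L+\cE\{x\in\Omega_1,\ d\ge\tau\},\qquad1\le\tau\le3.
\]
Here $d\ge\tau$ means that $y$ lies outside the open $\hat g$-ball of radius $\tau$
about $x$. By Proposition \ref{prop_cont}, $I$ is finite and continuous.

\begin{lem}\label{lem_shell}
We have $I(3/2)\le CI(5/2)$, with $C$ independent of $T$ and $\sigma$.
\end{lem}

\begin{proof}
We first show that for dyadic $k\ge k_0$, $\delta\ge k^{-\beta/2}$ and
$[\tau-\delta,\tau+2\delta]\subset[1,3]$,
\begin{equation}\label{eq_three}
I(\tau)\le e^{-39k\delta}I(\tau-\delta)+e^{6k\delta}I(\tau+\delta).
\end{equation}
Choose $h$ as in Proposition \ref{prop_two}, with $h(d)=k(d-\tau)$ for $d\ge\tau$ and
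$h(\tau-\delta/2)\le-20k\delta$. With $\cS$ from Lemma \ref{lem_smooth} for the metric
$g$, put
\[
u=(\rho(x)\rho(y))^{n/2-1}K,\qquad\tilde u=(\rho(x)\rho(y))^{n/2-1}\cS_x\cS_yK.
\]
Apply Lemma \ref{lem_smooth} and Caccioppoli's inequality in each variable, writing
$1-\cS_x\cS_y=(1-\cS_x)+\cS_x(1-\cS_y)$, and use the covariance of the conformal
Laplacian. For products $\mathbf Q=Q\times Q'$ with $10\mathbf Q\subset\Sigma$ we get
\begin{equation}\label{eq_box}
\begin{gathered}
k\|u-\tilde u\|_{\mathbf Q}+\|\nabla(u-\tilde u)\|_{\mathbf Q}
+k^{-1}\|(\Delta_i-\mathfrak s_i)\tilde u\|_{\mathbf Q}
\le C_RA^{-1}\|\cW u\|_{10\mathbf Q},\\
\|\nabla u\|_{\mathbf Q}\le Ck\|u\|_{10\mathbf Q}.
\end{gathered}
\end{equation}
Here $C_R$ is independent of $A$, and the scalar curvature terms satisfy
$\mathfrak s_i^2\le C\kappa$. These bounds can be summed with the weight $e^\Phi$, since
$\Phi$ varies by at most $CR$ on $10\mathbf Q$.

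The Christoffel symbols of $\hat g$ in our coordinates are $O(\omega^{1/2})$. So on
$\Sigma$, each of the two measures
\begin{equation}\label{eq_compare}
d\cE\qquad\text{and}\qquad(|\cD u|^2+\rho^2\omega_*u^2)\,dV_{\hat g\oplus\hat g}
\end{equation}
is bounded by a constant times the other, up to an error with density
$C\rho^2\omega|\nabla u|^2$. By \eqref{eq_box}, this error is controlled by the integral
of $Ck^2\rho^2\omega_*u^2$ over the enlarged boxes.

Let $\chi(d)$ be a cutoff at scale $\delta$, supported in
$(\tau-\frac56\delta,\tau+\frac53\delta)$ and equal to one on
$[\tau-\frac23\delta,\tau+\frac43\delta]$. Let $\chi_0(x)$ be supported in
$\{|x|<\frac32r_0,\ \phi>\sigma+2/T\}$ and equal to one on
$\{|x|<r_0,\ \phi>\sigma+3/T\}$, with $|\p^j\chi_0|\le CT^j$. We apply Proposition
\ref{prop_two} to $v=e^\Phi\chi_0\chi\tilde u$. Let
$\Sigma_0=\Sigma\cap\{\tau-\delta\le d\le\tau+2\delta\}$, and let $\Sigma_1$ be the part
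of $\Sigma_0$ where $d\le\tau-\delta/2$, or $d\ge\tau+\delta$, or $x\in\Omega_1'$. For a
large fixed $C_1$, set
\[
\mathcal Y=k^2\int_{\Sigma_0}e^{2\Phi}\cW^2u^2,\qquad
\mathcal R=k^{C_1}\int_{\Sigma_1}e^{2\Phi}\,d\cE .
\]
The commutators with the cutoffs contribute at most $\mathcal R$ to \eqref{eq_two}.
Indeed,
\[
[\Box,\chi]=2\chi'Z+\chi'\Box d,\qquad
|[\Delta_x,\chi_0]f|\le C\rho T(|\nabla f|+|f|),
\]
while $[\Delta_i,\chi]$ occurs only with the weight $k^{-2}\m\le Ck\rho^2\omega$. All
these terms are controlled by \eqref{eq_omega}, \eqref{eq_box} and \eqref{eq_compare},
and the enlarged boxes involved lie in $\Sigma_1$ because $R/k\ll\delta$. Hence
\eqref{eq_two}, \eqref{eq_absorb}, \eqref{eq_box} and $\cW\le k$ give
\[
\cN\le C_RA^{-2}\mathcal Y+Ck^{-3}\cN+\mathcal R,\qquad
\mathcal Y\le C_R\cN+C_RA^{-2}\mathcal Y+\mathcal R .
\]
We fix $A$ so large that these imply $\cN+\mathcal Y\le C\mathcal R$.

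Consider the set where $x\in\Omega_1\setminus\Omega_1'$ and $\tau\le d\le\tau+\delta$.
On the enlarged boxes meeting it, the cutoffs equal one and
$e^\Phi\cD\tilde u=\cD v-v\cD\Psi$. By \eqref{eq_absorb}, \eqref{eq_box} and
\eqref{eq_compare}, the integral of $e^{2\Phi}d\cE$ over this set is at most
$k^C(\cN+\mathcal Y)$. Since $h\ge0$ there and $|\Psi|\le Ck^{1-\beta}$, we obtain
\[
I(\tau)-I(\tau+\delta)\le k^Ce^{Ck^{1-\beta}}
\big(e^{-40k\delta}I(\tau-\delta)+e^{4k\delta}I(\tau+\delta)\big).
\]
This proves \eqref{eq_three}, as $k\delta\ge k^{1-\beta/2}$.

Now let $f(\tau)=C_2(\tau-1)^{-2/\beta}$, and let $\tau\in(1,3]$ maximize $Ie^{-f}$.
Suppose that $\tau\le5/2$. Take $\delta=c(\tau-1)$, where $c=c(\beta)\le1/6$ is so small
that $f'/f'(\tau)\in[0.9,1.1]$ on $[\tau-\delta,\tau+\delta]$. Take a dyadic $k$ with
$10k\le|f'(\tau)|<20k$. For $C_2$ large, $k\ge\max(k_0,\delta^{-2/\beta})$. Then
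\eqref{eq_three} and maximality give $1\le e^{-17k\delta}+e^{-3k\delta}$, which is false.
Thus $\tau>5/2$, and $I(3/2)\le e^{f(3/2)}I(5/2)$.
\end{proof}

\subsection{Proof of Proposition \ref{prop_growth}}

By \eqref{eq_phi}, there is $\alpha_0\in(0,1)$ such that
$F\cap\overline{\mathbb B}\cap\{\phi\ge-\alpha_0\}\subset B(0,r_0/4)$. For
$0<\alpha\le\alpha_0$ put
\[
E(r,\alpha)=1+\iint_{x,y\in\mathbb B,\ \phi(x)>-\alpha,\ |x-y|\ge r}K^2\,dx\,dy .
\]
Let $\sigma\ge-\alpha$. If $x\in\Omega_1'$, then by \eqref{eq_rho_bounds} either
$\rho(x)\ge cT^{-10}$, or $B(x,c/T)\subset U$ and $\rho(x)\ge e^{-CT}$. By
Caccioppoli's inequality and \eqref{eq_Green}, we can take
$\mathcal L=e^{CT}E(T^{-12},\alpha)$ for all these $\sigma$.

Let $\mathcal I(\sigma)=\cE\{x\in\Omega_1,\ |x-y|\ge1.6\rho_\sigma(x)\}$, where $\Omega_1$
also depends on $\sigma$. We have $\mathcal I(\sigma)\le I(3/2)$. Moreover $d\ge5/2$
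implies $|x-y|\ge2.4\rho_\sigma$, and $2.4>1.6e^{1/3}$. So Lemma \ref{lem_shell} and
\eqref{eq_rho_bounds} give
\[
\mathcal I(\sigma)\le C\big(\mathcal I(\sigma+1/(3T))+\mathcal L\big).
\]
Starting from $\sigma=-\alpha$, the set $\Omega_1$ becomes empty after $O(T)$ steps. Hence
$\mathcal I(-\alpha)\le e^{CT}\mathcal L$. Using $\rho\le\rho_0^{1/2}$, and
\eqref{eq_Green} for $|x|\ge2r_0$, we conclude that
\begin{equation}\label{eq_iterate}
E\big(e^{-T(\alpha-\alpha')/2},\alpha'\big)\le e^{CT}E(T^{-12},\alpha),
\qquad0<\alpha'\le\alpha-1/T.
\end{equation}
Take $T_j=2^jT_0$ and $\alpha_j-\alpha_{j+1}=24T_j^{-1}\log T_{j+1}$, with $T_0$ so large
that $\alpha_j\ge\alpha_0/2$ for all $j$. Iterating \eqref{eq_iterate} gives
$E(T_j^{-12},\alpha_0/2)\le Ce^{CT_j}$. One more application gives
$E(e^{-T_j\alpha_0/8},\alpha_0/4)\le Ce^{CT_j}$ for all $j$. Therefore
$E(r,\alpha_0/4)\le Cr^{-C}$, as required. \qed

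\section{Proof of Theorem \ref{thm_main}}\label{sec_proof}

It remains to prove \eqref{eq_goal}. Let $u$ solve $L_2u=0$ near $x\in B_*$. Take a
cutoff $\chi$ with small support, equal to one near $x$, and set
\[
\cT u(x)=\langle L_2(\chi u),K(x,\cdot)\rangle .
\]
This is the weak form of the transfer functional of \cite{O}. The distribution
$L_2(\chi u)\in H^{-1}$ vanishes near $x$, and since $A_2K=0$ the result does not depend
on $\chi$. We have $L_1\cT u=0$, and $\cT u=u$ in $U$ by \eqref{eq_K}. Write
$[u]_{x,r}=r^{-n/2}\|u\|_{L^2(B(x,r))}$. Proposition \ref{prop_growth} and interior
estimates give an integer $m_0$ such that
\begin{equation}\label{eq_order}
|\cT u(x)|\le Cr^{-m_0}[u]_{x,r}
\end{equation}
whenever $u$ is a solution in $B(x,r)\subset B_*$. Exchanging the two fields and
shrinking $B_*$, we obtain an operator $\cT'$ in the opposite direction with the same
properties.

By unique continuation, $\cT1=\cT'1=1$, and $\cT'\cT u=u$ if $u$ is a solution on all
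of $B_*$. The last identity extends to local solutions by \eqref{eq_order} and Runge
approximation. Indeed, let $B\Subset B_*$ be a ball, and let $h\in L^2(B)$ be orthogonal
to $G_2f$ for all $f\in C_0^\infty(N^0\setminus\overline{B_*})$. Then $G_2^th$ vanishes
outside $\overline{B_*}$, hence outside $\overline B$. So $h$ is orthogonal to every
solution defined near $\overline B$.

We need the following lemma, proved in Appendix \ref{app_exp}. In it,
$\|u\|_r=\|u(r\,\cdot)\|_{H^1(B(0,1))}$.

\begin{lem}\label{lem_exp}
Suppose that $g_{ij}(0)=\delta_{ij}$ and $\|X\|_{L^n(B(0,r))}=O(r)$. There is a linear
map $P\mapsto u_P$ from harmonic polynomials to germs at $0$ of solutions of $L_Xu=0$,
such that $\|u_P-P\|_r=O(r^{j+1/2})$ when $P$ is homogeneous of degree $j$. If $l\ge0$,
$r\le r_l$ and $L_Xu=0$ in $B(0,r)$, there are unique homogeneous harmonic polynomials
$P_j$ of degrees $j\le l$ with
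\[
\Big\|u-\sum_{j\le l}u_{P_j}\Big\|_s=O(s^{l+1/2}),\quad s\to0,
\]
and they satisfy $|P_j|\le C_lr^{-j}[u]_{0,r}$.
\end{lem}

For integers $m\ge0$ and $l\ge1$, let $E_{m,l}$ be the set of $x$ with
$B(x,1/l)\subset B_*$ such that $|\cT u(x)|\le lr^{-m}[u]_{x,r}$ for all $r<1/l$ and all
solutions $u$ near $\overline{B(x,r)}$. This set is closed. Almost every $x\in B_*$ is a
density point of each $E_{m,l}$ containing it, has the same property for $\cT'$, and is an
$L^n$ Lebesgue point of both fields. Fix such a point. By an affine change of
coordinates we make it the origin, with $g_{ij}(0)=\delta_{ij}$. This distorts balls
only by bounded factors.

By \eqref{eq_order} and Lemma \ref{lem_exp}, we have
$\cT u(0)=\sum_{j\le m}\lambda_j(P_j)$ for some $m\le m_0$ and linear functionals
$\lambda_j$. As $\cT1=1$, we may assume that $\lambda_m\ne0$. The bound for $P_j$ shows
that $0\in E:=E_{m,l}$ for some $l$.

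Let $P$ be harmonic and homogeneous of degree $j$. Then $|\cT u_P(y)|\le C|y|^{j-m}$ for
small $y\in E$. Since $E$ has density one at $0$, the expansion of the
$L_1$-solution $\cT u_P$ has no nonzero term of degree below $j-m$. Thus
$r^{m-j}\cT u_P(r\,\cdot)$ converges in $L^2_{\rm loc}$ to a homogeneous harmonic
polynomial $\mathsf aP$ of degree $j-m$, with $\mathsf aP=0$ if $j<m$ and
$\mathsf aP=\lambda_m(P)$ if $j=m$. Extend $\mathsf a$ linearly.

For a harmonic polynomial $P=\sum P_j$, put $u_r=\sum r^{-j}u_{P_j}$. Then
$u_r(r\,\cdot)\to P$ and $r^m\cT u_r(r\,\cdot)\to\mathsf aP$. Apply the inequality defining
$E$ to $u_r$ at the points $rz\in E$, with radius $r\epsilon$, and let $r\to0$. By density
and continuity,
\[
|\mathsf aP(z)|\le C\epsilon^{-m}[P]_{z,C\epsilon},\qquad z\in\R^n,\ \epsilon>0.
\]
So $\mathsf aP(z)$ depends only on the Taylor polynomial of $P$ at $z$ of degree $m$,
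which is harmonic. It therefore equals $\lambda_m$ of the top order part of that
polynomial. In other words, $\mathsf a=a(\p)$ for a homogeneous polynomial $a(\zeta)$ of
degree $m$. Since $\lambda_m\ne0$, $a$ is not divisible by $\zeta\cdot\zeta$.

In the same way $\cT'$ gives $m'$ and $a'$. The polynomial $\zeta\cdot\zeta$ is
irreducible, so it does not divide $a'a$. Hence there is a homogeneous harmonic $P$ of
degree $m+m'$ with $a'(\p)a(\p)P\ne0$, namely the harmonic component of $a'a$. Then
\[
P(0)=u_P(0)=\cT'\cT u_P(0)=a'(\p)a(\p)P\ne0 .
\]
This forces $m=m'=0$. As $\cT1=1$, we get $\cT u(0)=u(0)$ for every germ $u$.

We have shown this at almost every point of $B_*$. Thus $\cT u=u$ for every local
solution of $L_2u=0$, and consequently $(X^{(1)}-X^{(2)})u=0$ a.e. At a point as above,
take $u=u_P$ with $P$ linear. Since $r^{-1}u_P(r\,\cdot)\to P$ in $H^1_{\rm loc}$ and $0$
is a Lebesgue point, we obtain $(X^{(1)}-X^{(2)})(0)\cdot\p P=0$ for all linear $P$. This
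proves \eqref{eq_goal}, and with it Theorem \ref{thm_main}. \qed

\appendix

\section{Expansions of solutions at a Lebesgue point}\label{app_exp}

We prove Lemma \ref{lem_exp}. Let $\mathcal K_a$ be the space of functions on a
punctured ball $B(0,r)\setminus\{0\}$ with finite norm
$\sum_{i\le2}\||x|^{i-a-n/2}\p^iu\|_{L^2}$. For $r=\infty$ and $a\notin\mathbb Z$, the
Euclidean Laplacian $\Delta_0$ is an isomorphism from $\mathcal K_a$ onto
$|x|^{a-2+n/2}L^2$. This classical fact follows from the Mellin transform and spherical
harmonics, see \cite{Ko}. Let $\mathsf G_a$ be the inverse, applied after extension by
zero.

Put $\mathsf E=L_X+\Delta_0$. By Sobolev's inequality on dyadic annuli and the hypotheses,
$\mathsf G_{a+1}\mathsf E:\mathcal K_a\to\mathcal K_{a+1}$ is bounded uniformly for small
$r$. The inclusion $\mathcal K_{a+1}\subset\mathcal K_a$ has norm at most $r$. For $P$
homogeneous of degree $j$, we may thus define
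\[
u_P=(1-\mathsf G_{j+1/2}\mathsf E)^{-1}P\in\mathcal K_{j-1/2}
\]
on a small ball. Then $u_P-P\in\mathcal K_{j+1/2}$, which gives the stated estimate. We
have $L_Xu_P=0$ off the origin, and also across it, because $u_P\in H^1$ and a point has
zero capacity.

A solution $u$ in $B(0,2r)$ is locally bounded. By interior estimates it lies in
$\mathcal K_{-1/2}$, with $r^{-1/2}\|u\|_{\mathcal K_{-1/2}}\le C[u]_{0,2r}$. If a solution
$u$ lies in $\mathcal K_{j-1/2}$, $j\ge0$, then $u-\mathsf G_{j+1/2}\mathsf Eu$ is harmonic
and in $\mathcal K_{j-1/2}$. Its expansion therefore starts with a term $P_j$ of degree
$j$, possibly zero, and
\[
r^j|P_j|+r^{j+1/2}\|u-u_{P_j}\|_{\mathcal K_{j+1/2}}\le C_jr^{j-1/2}\|u\|_{\mathcal K_{j-1/2}}.
\]
Induction on $j$ gives the expansion and its bounds. Uniqueness follows by considering the
nonzero term of lowest degree in a difference of two expansions. \qed

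\section{Approximation estimates}\label{app_approx}

We prove Lemma \ref{lem_smooth}. Let $\chi_Q\in C_0^\infty(2Q)$ be a partition of unity on
the covered region, with $|\p^j\chi_Q|\le C\ell_Q^{-j}$. Let $\Pi_Q$ be the orthogonal
projection of $L^2(3Q)$ onto the $g$-harmonic functions, and put
$\cS u=\sum\chi_Q\Pi_Qu$. The first bound follows from interior estimates.

Let $e_Q=\|\Delta u\|_{H^{-1}(3Q)}$, and let $u'\in H^1_0(3Q)$ solve $\Delta u'=\Delta u$.
Since $u-\Pi_Qu=u'-\Pi_Qu'$, we have
\[
\ell_Q^{-1}\|u-\Pi_Qu\|_{3Q}+\|\nabla(u-\Pi_Qu)\|_{2Q}\le Ce_Q .
\]
This bounds $u-\cS u$ and its gradient. On $Q$ we have
\[
\Delta\cS u=\sum_{Q'}[\Delta,\chi_{Q'}](\Pi_{Q'}u-\Pi_Qu).
\]
The differences are harmonic on $3Q\cap3Q'$, with $L^2$ norm at most
$C\ell_Q(e_Q+e_{Q'})$. Hence the left side of the second bound in the lemma is at most
$C\sum e_{Q'}$, the sum being over the $Q'$ with $2Q'\cap Q\ne\emptyset$. For these,
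$4Q'\subset8Q$. Finally, the inequalities of Sobolev and Caccioppoli give
\[
e_{Q'}\le C\|Lu\|_{H^{-1}(4Q')}+C\|X\|_{L^n(4Q')}\ell_{Q'}^{-1}\|u\|_{4Q'},
\]
and the last term is at most $CA^{-1}\|\cV u\|_{4Q'}$. \qed

\begin{thebibliography}{99}

\bibitem{CFKU} C. I. C\^arstea, A. Feizmohammadi, K. Krupchyk, G. Uhlmann,
\emph{The anisotropic Calder\'on problem and its linearizations from local boundary
measurements}, arXiv:2612.32591.

\bibitem{CJLT} L. Chen, Y. Jiang, H. Liu, L. Tao, \emph{Revisiting the borderline between
visibility and invisibility in the Calder\'on problem}, arXiv:2612.17170.

\bibitem{CNS} J. Cheng, G. Nakamura, E. Somersalo, \emph{Uniqueness of identifying the
convection term}, Commun. Korean Math. Soc. \textbf{16} (2001).

\bibitem{H} B. Haberman, \emph{Unique determination of a magnetic Schr\"odinger operator
with unbounded magnetic potential from boundary data}, arXiv:1512.01580.

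\bibitem{KS} K. Knudsen, M. Salo, \emph{Determining nonsmooth first order terms from
partial boundary measurements}, Inverse Probl. Imaging \textbf{1} (2007).

\bibitem{KT} H. Koch, D. Tataru, \emph{Carleman estimates and unique continuation for
second-order elliptic equations with nonsmooth coefficients}, Comm. Pure Appl. Math.
\textbf{54} (2001).

\bibitem{Ko} V. A. Kondrat'ev, \emph{Boundary value problems for elliptic equations in
domains with conical or angular points}, Trudy Moskov. Mat. Obshch. \textbf{16} (1967).

\bibitem{KU} K. Krupchyk, G. Uhlmann, \emph{Inverse problems for advection diffusion
equations in admissible geometries}, arXiv:1704.05598.

\bibitem{O} OpenAI, \emph{Smooth anisotropic uniqueness in the Calder\'on problem from one
boundary patch}, preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem{P} V. Pohjola, \emph{A uniqueness result for an inverse problem of the steady
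state convection-diffusion equation}, SIAM J. Math. Anal. \textbf{47} (2015).

\bibitem{R} G. V. Rozenblum, \emph{Distribution of the discrete spectrum of singular
differential operators}, Dokl. Akad. Nauk SSSR \textbf{202} (1972).

\bibitem{Sa} M. Salo, \emph{Inverse problems for nonsmooth first order perturbations of the
Laplacian}, Ann. Acad. Sci. Fenn. Math. Diss. \textbf{139} (2004).

\bibitem{Se} S. Selim, \emph{Partial data inverse problems for magnetic Schr\"odinger
operators with potentials of low regularity}, arXiv:2210.06595.

\bibitem{W} T. Wolff, \emph{A property of measures in $\R^N$ and an application to unique
continuation}, Geom. Funct. Anal. \textbf{2} (1992).

\end{thebibliography}

\end{document}
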